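# Balayage near an arbitrary cusp: a characterization, the sharp remainder, and exact constants at corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier and Lenells found the leading term of the balayage $\nu$ of a power-like measure $\mu$ near a special class of planar cusps. We show, for domains in any dimension, that $\nu(B_r)\sim\mu(B_r)$ holds for a natural class of measures if and only if $r^2\lambda_1(\Omega\cap B_r)\to\infty$. For power cusps with no boundary regularity we find the sharp remainder, including its best constant, which is $7\zeta(3)/\pi^3$ in the plane. For smooth planar cusps we find the second term and a complete expansion of the density of $\nu$. When corners are also present we obtain exact asymptotics, answering a question of Charlier and Lenells.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is open, $n\ge2$, $0\in\partial\Omega$, $B_r=\{|x|<r\}$, and $\mu$ is a finite positive Borel measure on $\Omega$. Let $X$ be Brownian motion with generator $\Delta$, let $\tau_U$ be its exit time from $U$, and put $\tau=\tau_\Omega$. We set $|X_\tau|=\infty$ if $\tau=\infty$. With $P_\mu=\int P_x\,d\mu(x)$, the balayage of $\mu$ is
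$$\nu(E)=\int_\Omega\omega(x,E,\Omega)\,d\mu(x)=P_\mu(X_\tau\in E).$$
Write
$$M(r)=M_\mu(r)=\mu(B_r),\qquad N(r)=N_\mu(r)=\nu(B_r).$$
Let $\Theta(r)$ be the surface measure of $\{\theta\in S^{n-1}:r\theta\in\Omega\}$. Asymptotic statements refer to $r\to0$ or $x\to0$. Planar domains containing $\infty$ are covered too: delete $\infty$, and spread any atom there uniformly over a large circle.

### 1.1. Previous results

The best results I know of are those of Charlier and Lenells [1, 2], all for $n=2$. Numbering refers to the arXiv versions.

Theorem 2.1 of [1] states that if $\Theta(r)\sim ar^d$ and $d\mu=(1+o(1))|z|^{2b-2}d^2z$, with $a,b,d>0$, then
$$N(r)\sim\frac{a}{2b+d}\,r^{2b+d}.\tag{1}$$
There $\Omega$ must be a finitely connected Jordan domain, and some power map $z^p$ must send it locally to an analytic cusp with "small perturbation of angles". This excludes even the analytic cusp $\{x>0,\ x^2<y<x^2+x^3\}$. The restriction comes from the lower bound, which uses Kaiser's conformal mapping asymptotics [4]. The proof of the upper bound does not need it, and implicitly gives the one-sided estimate $N\le M+O(r^{2b+2d})$. The density of $\nu$ is found in [1] for the uniform measure between two tangent circles.

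Theorem 2.2 of [1], building on [2] and on the sector computation in [3], allows finitely many cusps and Hölder-$C^1$ corners at $0$. If there is a corner, its upper and lower bounds differ by constant factors. For example, for one corner of opening $\pi\alpha$ with $2b<1/\alpha$, they read
$$\frac{\tan(\pi\alpha b)}{2b^2}-o(1)\le\frac{N(r)}{r^{2b}}\le\frac{\pi\alpha}{2b}\Big(1+\frac{16b}{\pi(1/\alpha-2b)}\Big)+o(1).$$
Finding the best upper constants for $2b\le1/\alpha$ is posed as a problem in [2, Remark 3].

### 1.2. New results

Put $T(r)=\sup_xE_x\tau_{\Omega\cap B_r}$. We call $\Omega$ **narrow** at $0$ if $T(r)=o(r^2)$. This condition has simple analytic and geometric descriptions.

- It is equivalent to $r^2\lambda_1(\Omega\cap B_r)\to\infty$, where $\lambda_1$ is the first Dirichlet eigenvalue. Indeed, $1\le\lambda_1(U)\sup_xE_x\tau_U\le4+3n\log2$ for bounded open $U$ [5].
- It holds whenever $|\Omega\cap B_r|=o(r^n)$, by (3) below.
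- For a finitely connected planar Jordan domain it is equivalent to $\operatorname{dist}(z,\partial\Omega)=o(|z|)$ for $z\in\Omega$. Indeed, for small $r$ the components of $\Omega\cap B_r$ are simply connected, so $\lambda_1^{-1/2}$ is comparable to the inradius [6].

Call a nondecreasing function $H:(0,\infty)\to(0,\infty)$ **tame** if
$$\lim_{q\downarrow1}\ \limsup_{r\to0}\frac{H(qr)}{H(r)}=1.$$
This is also known as intermediate regular variation. It holds if $H$ is regularly varying at $0$, or if $H(r)=\int_0^rh$ with $h(s)\asymp s^{\beta-1}$ and $\beta>0$.

**Theorem 1 (characterization).**

(a) *If $\Omega$ is narrow at $0$ and $M$ is tame, then $N(r)\sim M(r)$.*

(b) *Suppose $\Omega$ meets every small sphere centred at $0$, as it does if it is connected. Fix $\beta>0$. Suppose $N_\mu\sim M_\mu$ for every $\mu$ such that $M_\mu$ is absolutely continuous near $0$ with $M_\mu'(r)\asymp r^{\beta-1}$. Then $\Omega$ is narrow at $0$.*

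(c) *Let $m$ be a finite measure on $(0,\infty)$ such that $H(r)=m((0,r))$ is positive but not tame. Then there are a narrow open set and a measure on it with $M=H$ and $\limsup N/M>1$.*

Thus neither hypothesis in (a) can be weakened while keeping the other.

**Corollary.** *Formula (1) holds for every open set $\Omega\subset\mathbb C$ with $|\Omega\cap B_r|\sim\frac a{d+2}r^{d+2}$, every $b>-d/2$, and every $\mu$ with $d\mu=(1+o(1))|z|^{2b-2}d^2z$.*

Indeed, integration by parts gives $M\sim\frac a{2b+d}r^{2b+d}$. The area condition follows from $\Theta\sim ar^d$, and $b>-d/2$ is the full range in which $\mu$ can be finite.

For the remainder, let $Q\subset\mathbb R^{n-1}$ be the centred ball of volume $1$, and let $Z=(0,\infty)\times Q$. Define
$$K_n=\int_Z\omega(x,\{0\}\times Q,Z)\,dx.$$
Separation of variables gives $K_n=\sum_k\lambda_k^{-1/2}(\int_Q\varphi_k)^2$, where $(\lambda_k,\varphi_k)$ are the normalized Dirichlet eigenpairs of $Q$. In particular,
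$$K_2=\sum_{k\text{ odd}}\frac8{\pi^3k^3}=\frac{7\zeta(3)}{\pi^3}.$$

**Theorem 2 (sharp remainder).** *Let $a,d>0$ and $2b+(n-1)d>0$. Suppose only that*
$$\Theta(r)\le(1+o(1))(ar^d)^{n-1},\qquad d\mu\le(1+o(1))|x|^{2b-n}dx.$$
*Then*
$$-K_n\le\liminf_{r\to0}\frac{N(r)-M(r)}{a^nr^{2b+nd}}\le\limsup_{r\to0}\frac{N(r)-M(r)}{a^nr^{2b+nd}}\le K_n.\tag{2}$$
*For all such $n,a,b,d$ there is a domain, with $\Theta(r)=(ar^d)^{n-1}$ for small $r$, such that both outer inequalities are equalities for $d\mu=|x|^{2b-n}dx$. For $n=2$ it is a Jordan domain.*

For smooth cusps the remainder is smaller, and we can compute it. Write $D=r\,\partial_r$.

**Theorem 3 (smooth cusps).** *Let $n=2$ and suppose*
$$\Omega\cap B_\rho=\{re^{i\theta}:0<r<\rho,\ \theta_-(r)<\theta<\theta_+(r)\},\qquad\theta_\pm(r)=g_\pm(r^p),$$
*where $p>0$ and $g_\pm$ are $C^\infty$ up to $0$. Suppose $\Theta=\theta_+-\theta_-\sim ar^d$ with $a,d>0$, and $d\mu=|z|^{2b-2}d^2z$ near $0$ with $b>-d/2$.*

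(a) *Near $0$, on the side $\theta=\theta_\pm(r)$, we have $d\nu=\varrho_\pm(r)\,dr$, with a complete asymptotic expansion*
$$\varrho_\pm(r)\sim r^{2b+d-1}\Big(\frac a2+\sum_{j\ge1}c_j^\pm r^{jp}\Big).$$
*The coefficients depend only on $b$, $p$ and the Taylor coefficients of $g_\pm$.*

(b) *With $\gamma=D(\theta_++\theta_-)/2$,*
$$N(r)=M(r)+D\Big[\frac{r^{2b}\Theta^3}{12(1+\gamma^2)}\Big]+O(r^{2b+5d}).$$
*In particular, $N-M\sim\frac1{12}(2b+3d)a^3r^{2b+3d}$.*

This covers every cusp considered in [1], and every analytic cusp. For the model cusp $0<\arg z<a|z|^d$ it gives
$$N(r)=\frac a{2b+d}r^{2b+d}+\frac{(2b+3d)a^3}{12}r^{2b+3d}+O(r^{2b+5d}).$$

**Theorem 4 (corners and cusps).** *Let $n=2$. Suppose $\Omega\cap B_\rho$ is a disjoint union of open sets $U_0,U_1,\dots,U_m$ with $m\ge1$. Assume $|U_0\cap B_r|=o(r^2)$, where $U_0$ may be empty. Assume each $U_j$, $j\ge1$, is a Jordan domain with a Dini-smooth (for example Hölder-$C^1$) corner of opening $\pi\alpha_j\in(0,2\pi]$ at $0$. Put $\alpha=\max\alpha_j$ and $m_\alpha=\#\{j:\alpha_j=\alpha\}$. If $d\mu=(1+o(1))|z|^{2b-2}d^2z$ with $b>0$, then*
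$$N(r)\sim\begin{cases}\displaystyle\sum_{j=1}^m\frac{\tan(\pi\alpha_jb)}{2b^2}\,r^{2b},&2b<1/\alpha,\\[3mm]\displaystyle\frac{2m_\alpha}{\pi b}\,r^{2b}\log\frac1r,&2b=1/\alpha,\\[3mm]C_{\Omega,\mu}\,r^{1/\alpha},&2b>1/\alpha,\end{cases}$$
*where $0<C_{\Omega,\mu}<\infty$.*

Together with the Corollary, this turns every case of [1, Theorem 2.2] into an asymptotic equality. It also solves the problem in [2, Remark 3]: the best upper constants equal the lower ones.

## 2. Proof of Theorem 1

By the Markov property, $\sup_xP_x(\tau_U>t)\le\frac12$ implies $\sup_xE_x\tau_U\le2t$. Since $P_x(\tau_U>t)\le(4\pi t)^{-n/2}|U|$, we obtain
$$T(r)\le2|\Omega\cap B_r|^{2/n}.\tag{3}$$

The next lemma uses the same standard iteration.

**Lemma 5.** *Let $x\in\Omega$, $s>0$, $|x|+s<R$ and $\ell=2\sqrt{nT(R)}$. Then*
$$P_x\Big(\sup_{t\le\tau}|X_t-x|\ge s\Big)\le2^{-\lfloor s/\ell\rfloor}.$$

*Proof.* Put $\tau'=\tau_{\Omega\cap B_R}$, and let $\sigma$ be the first time at which $|X_t-X_0|=\ell$. For every $y$, optional stopping gives
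$$\ell^2P_y(\sigma\le\tau')\le E_y|X_{\sigma\wedge\tau'}-y|^2=2nE_y(\sigma\wedge\tau')\le\ell^2/2.$$
On the event in the lemma, the path makes $\lfloor s/\ell\rfloor$ consecutive displacements of length $\ell$ by time $\tau'$. Apply the strong Markov property. ∎

Part (a) is the case $H=M$ of the following statement.

**Proposition 6.** *If $\Omega$ is narrow at $0$ and $H$ is tame, then*
$$\liminf\frac MH\le\liminf\frac NH\le\limsup\frac NH\le\limsup\frac MH.$$

*Proof.* Fix $q>1$ so close to $1$ that $L(q)=\limsup H(qr)/H(r)$ is finite. By Lemma 5, $P_x(|X_\tau|\ge r)\to0$ uniformly for $x\in\Omega\cap B_{r/q}$. Hence $N(r)\ge(1-o(1))M(r/q)$, and
$$\liminf N/H\ge L(q)^{-1}\liminf M/H.$$
Letting $q\downarrow1$ proves the first inequality.

For the last inequality, assume $\limsup M/H<\infty$. Replacing $H(r)$ by $H(\min(r,r_0))$ for a small $r_0$, we may assume that
$$H(qr)\le AH(r),\qquad M(r)\le CH(r)\qquad\text{for all }r>0.$$
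Fix $0<\eta<1/(2A)$. By Lemma 5 there is $\rho>0$ with the following property: for $s\le\rho$, a path started in $\Omega\cap\partial B_{qs}$ reaches $\partial B_s$ by time $\tau$ with probability at most $\eta$.

For $r<\rho$, let $K$ be the least integer with $q^Kr>\rho$. The strong Markov property gives $P_x(|X_\tau|<r)\le\eta^k$ whenever $|x|\ge q^kr$ and $1\le k\le K$. Therefore
$$N(r)\le M(qr)+\sum_{k=1}^{K-1}\eta^kM(q^{k+1}r)+\eta^K\mu(\Omega).$$
The sum is at most $2CA^2\eta H(r)$. Since $H(\rho)\le A^KH(r)$, the last term is at most $2^{-K}\mu(\Omega)H(r)/H(\rho)=o(H(r))$. Thus
$$\limsup N/H\le L(q)\limsup M/H+2CA^2\eta.$$
Let $\eta\downarrow0$, and then $q\downarrow1$. ∎

### Proof of (b)

*Step 1: linearity.* For small $s$, choose $x(s)\in\Omega\cap\partial B_s$ measurably, for instance by taking the first admissible direction in a countable dense list. Pushing forward $\beta s^{\beta-1}ds$ gives a measure $\mu_0$ with $M_{\mu_0}(r)=r^\beta$ near $0$. Applying the hypothesis to $\mu_0$ and $\mu_0+\sigma$ gives
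$$N_\sigma(r)-M_\sigma(r)=o(r^\beta)\tag{4}$$
for every finite positive $\sigma$ such that $M_\sigma$ is absolutely continuous near $0$ with $M_\sigma'=O(r^{\beta-1})$.

*Step 2: most paths exit near their starting radius.* Fix $0<p<q$. Let $A_r=\{pr\le|x|<qr\}$ and $\sigma_r=r^{-n}dx|_{\Omega\cap A_r}$. We claim that
$$P_{\sigma_r}(X_\tau\notin A_r)\to0.\tag{5}$$
Every sequence of radii tending to $0$ has a subsequence $(r_k)$ with $qr_{k+1}\le pr_k$ and
$$\sum_{j>k}r_j^\beta=o(r_k^\beta),\qquad\sum_{j<k}r_j^\beta N_{\sigma_{r_j}}(qr_k)=o(r_k^\beta).$$
The last condition can be arranged inductively by (4), because each $M_{\sigma_{r_j}}$ vanishes near $0$.

Now apply (4) to $\sigma=\sum_jr_j^\beta\sigma_{r_j}$ at the radii $qr_k$ and $pr_k$, and subtract. The terms with $j\ne k$ contribute $o(r_k^\beta)$. Hence $P_{\sigma_{r_k}}(X_\tau\in A_{r_k})-\sigma_{r_k}(A_{r_k})\to0$, which proves (5).

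For $\varepsilon>0$ put
$$f_r(x)=1_\Omega(x)\,P_x\big(\big||X_\tau|-|x|\big|>\varepsilon r\big).$$
Cut $B_r$ into a central ball of radius $r/m$ and shells of thickness $r/m$, where $m>1/\varepsilon$. Apply (5) to each shell, and then let $m\to\infty$. This gives $\int_{B_r}f_r=o(r^n)$.

*Step 3: all paths exit quickly.* Fix $\delta>0$, and put $t=\delta r^2$ and $U=\Omega\cap B_r$. If $\tau_U>2t$, then either $\big||X_{2t}|-|X_t|\big|\le2\varepsilon r$, or $\big||X_\tau|-|X_{jt}|\big|>\varepsilon r$ for some $j\in\{1,2\}$. The Markov property and the bound $(4\pi t)^{-n/2}$ on the transition density give, for every $x$,
$$P_x(\tau_U>2t)\le(4\pi\delta r^2)^{-n/2}\Big(C_n\varepsilon r^n+2\int_{B_r}f_r\Big).$$
Choose $\varepsilon$ small in terms of $\delta$. Then the right side is at most $\frac12$ for small $r$, so $T(r)\le4\delta r^2$. Since $\delta$ is arbitrary, $\Omega$ is narrow. ∎

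### Proof of (c)

There are $\delta>0$, numbers $q_k\downarrow1$ with $q_k<5/4$, and radii with $r_{k+1}<r_k/4$, such that $H(q_kr_k)\ge(1+\delta)H(r_k)$. By left continuity, choose $s_k<r_k$ with $H(s_k)/H(r_k)\to1$.

Let $W_k$ be the ball with centre $r_ke_1$ and radius $r_k\sqrt{q_k-1}$. Writing $x=(x_1,x')$, let $V=\{x_1<0,\ |x'|<h(|x_1|)\}$. Here $h$ is positive, continuous and nondecreasing, with $h(s)=o(s)$ and $h(2r_k)=o(r_k-s_k)$. The disjoint union $\Omega=V\cup\bigcup_kW_k$ is narrow by (3).

Let $\mu$ be the image of $m$ under the map sending $s$ to $se_1$ if $s\in\bigcup_k[r_k,q_kr_k)$, and to $-se_1$ otherwise. Then $M=H$. There are three contributions to $N(r_k)$.

- All the mass in $W_j$, $j>k$, exits in $B_{r_k}$.
- Mass in $V\cap B_{s_k}$ exits in $B_{r_k}$ with probability $1-o(1)$. This follows from Lemma 5 applied to $V$, since $V\cap B_{2r_k}$ lies in a slab whose mean exit time is at most $h(2r_k)^2/2$.
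- Mass in $W_k$ starts at a distance from the centre that is negligible compared with the radius. It exits in $B_{r_k}$ with probability $\frac12+o(1)$.

Hence $N(r_k)\ge(1+\delta/2-o(1))H(r_k)$. ∎

## 3. Proof of Theorem 2

Let $\kappa$ be the radius of $Q$. We use spherical symmetrization, in the spirit of Baernstein and Taylor [7], through the following known inequality ([8]; see [9] for the circle).

**Rearrangement inequality.** *Let $E_0,\dots,E_l\subset S^{n-1}$ be Borel sets. Let $p_j(\theta,\theta')\ge0$ be nonincreasing functions of the distance from $\theta$ to $\theta'$. Then*
$$\int_{E_0\times\dots\times E_l}\prod_{j=1}^lp_j(\theta_{j-1},\theta_j)\,d\theta_0\cdots d\theta_l$$
*does not decrease when the $E_j$ are replaced by concentric caps of the same measures.*

This applies in particular to spherical heat kernels.

### 3.1. The bound

*Localization.* For small $r$ we have $N(r)-M(r)=I_+-I_-$, where
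$$I_+=\int_{|x|>r}P_x(|X_\tau|<r)\,d\mu,\qquad I_-=\int_{|x|<r}P_x(|X_\tau|\ge r)\,d\mu.$$
Both terms are nonnegative, so it suffices to bound each by $(K_n+o(1))a^nr^{2b+nd}$.

Fix $q\in(1,2)$. Let $A=\{r/q<|x|<qr\}$, and let $A_+$ and $A_-$ be its parts outside and inside $\partial B_r$. Let $\sigma$ be the hitting time of $\partial B_r$, and define
$$h_W(x)=P_x(\sigma<\infty,\ X_t\in W\text{ for all }t<\sigma).$$

A path counted in $I_\pm$ reaches $\partial B_r$ by time $\tau$. Either it stays in $\Omega\cap A$ until then, or it travels in $\Omega$ from $\partial A$ to $\partial B_r$. By (3), $T(3r)=O(r^{2+d})$, so Lemma 5 bounds the probability of the second alternative by $2\exp(-cr^{-d/2})$. Thus
$$I_\pm\le q^{|2b-n|+1}r^{2b-n}\int_{A_\pm}h_{\Omega\cap A}\,dx+O\big(e^{-cr^{-d/2}}\big).\tag{6}$$

*Symmetrization.* Let $J$ be the closed cap about $e_1$ of angular radius $\phi=q^{d+1}\kappa ar^d$. For small $r$, its measure is at least $\Theta(s)$ for all $s\le qr$. Put $\Gamma=\{x\in A:x/|x|\in J\}$. We claim that for $s\in(r/q,qr)$, $s\ne r$,
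$$\int_{S^{n-1}}h_{\Omega\cap A}(s\theta)\,d\theta\le\int_{S^{n-1}}h_\Gamma(s\theta)\,d\theta.\tag{7}$$

Use the skew product $X_t=R_tY_{C_t}$, where $R=|X|$, $C_t=\int_0^tR_u^{-2}du$, and $Y$ is a spherical Brownian motion independent of $R$. Condition on $R$, which fixes $\sigma$ and $C$. Only radial paths that have $\sigma<\infty$ and stay in $(r/q,qr)$ until $\sigma$ contribute.

Relax the condition $X_t\in\Omega$ by imposing it only at the times $t_j=j\sigma/2^l$, $0\le j<2^l$. Integrate over the starting direction, and apply the rearrangement inequality with $E_j=\{\theta:R_{t_j}\theta\in\Omega\}$. The result is at most
$$\int P_\theta\big(Y_{C_{t_j}}\in J\text{ for all }j\big)\,d\theta.$$
Since $J$ is closed, as $l\to\infty$ this decreases to $\int P_\theta(Y_{C_t}\in J\text{ for all }t<\sigma)\,d\theta$. Averaging over $R$ proves (7).

*Comparison with a cylinder.* The set $\Gamma$ lies in the cylinder $|x'|<qr\phi$. The cap $\Gamma\cap\partial B_r$ lies in the slab $r\cos\phi\le x_1\le r$. The part of the cylinder in this slab has volume $O(r^n\phi^{n+1})$.

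A point of $\Gamma\cap A_+$ outside the slab has $x_1>r$. A path from it that is counted in $h_\Gamma$ must reach $\{x_1=r\}$ within the cylinder. Likewise, a point of $\Gamma\cap A_-$ outside the slab has $x_1<r\cos\phi$, and the path must reach $\{x_1=r\cos\phi\}$ within the cylinder. Scaling the definition of $K_n$ gives
$$\int_{A_\pm}h_\Gamma\,dx\le K_n(qr\phi/\kappa)^n+O(r^n\phi^{n+1})=(K_n+o(1))\big(q^{d+2}ar^{d+1}\big)^n.$$
Combine this with (6) and (7), and let $q\downarrow1$. This proves (2).

### 3.2. Sharpness

We construct a cusp whose axis makes abrupt sideways steps. Put $r_k=4^{-k}$ and $w_k=ar_k^d$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. For large $k_0$, set
$$\psi(r)=\sum_{k\ge k_0}3\kappa w_k\,\chi\Big(\frac{k(r-r_k)}{r_kw_k}\Big).$$
This function is smooth for $r>0$, and $\psi(r)=O(r^d)$.

For small $\rho$, let $\Omega$ consist of the points $r\theta$, $0<r<\rho$, with $\theta$ in the open cap of measure $(ar^d)^{n-1}$ centred at $e_1\cos\psi(r)+e_2\sin\psi(r)$. Let $d\mu=|x|^{2b-n}dx$ on $\Omega$.

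Rotate in the $(x_1,x_2)$-plane so that the centre of the cap just before the $k$th step is $e_1$. Then use the coordinates $y=(x-r_ke_1)/(r_kw_k)$, and call the resulting domain $\Omega_k$. Put
$$Z_-=(-\infty,0)\times Q,\qquad Z_+=Z+3\kappa e_2.$$
These half-cylinders have disjoint closures. In the new coordinates the $k$th step has radial thickness $2/k$, so:

- every compact subset of $Z_+\cup Z_-$ lies in $\Omega_k$ for large $k$;
- every point $y\notin\overline{Z_+}\cup\overline{Z_-}$ with $y_1\ne0$ lies outside $\Omega_k$ for large $k$;
- with $m_k=a^nr_k^{2b+nd}$, the density of the image of $\mu/m_k$ on $\Omega_k$ tends to $1$ locally uniformly.

Consider a Brownian path that starts in $Z_\pm$ and leaves it through its open base, at time $\sigma$. By the first property, $\liminf\tau_{\Omega_k}\ge\sigma$. Almost surely the path visits the other side of $\{y_1=0\}$ at times arbitrarily soon after $\sigma$. By the second property, $\limsup\tau_{\Omega_k}\le\sigma$. So its exit point from $\Omega_k$ converges to a point of the base.

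Fix $\varepsilon>0$ and let $S_k=\{r_k(1-\varepsilon w_k)\le|x|<r_k(1+\varepsilon w_k)\}$. Fatou's lemma, applied to both half-cylinders, gives
$$\liminf\nu(S_k)/m_k\ge2K_n.$$
On the other hand, $\mu(S_k)/m_k\to2\varepsilon$. Hence the upper and lower limits in (2) differ by at least $2K_n-2\varepsilon$. Since $\varepsilon$ is arbitrary, (2) forces them to equal $K_n$ and $-K_n$. ∎

## 4. Proof of Theorem 3

We expand the Green potential of $\mu$ by the classical thin-domain ansatz (see [10]), and control the error with a barrier. We shrink $\rho$ when needed.

**Approximate solutions.** Use the coordinates $r$ and
$$y=\frac{\theta-(\theta_++\theta_-)/2}{\Theta}\in[-\tfrac12,\tfrac12].$$
Let $\mathcal S^m$ be the space of functions $r^mF(r^p,y)$, where $F(s,y)$ is a polynomial in $y$ with coefficients smooth up to $s=0$. By Taylor's theorem, $d/p$ is a positive integer and $\Theta^{\pm1}\in\mathcal S^{\pm d}$. Also $D\theta_\pm\in\mathcal S^p$.

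With $D$ now taken at fixed $y$, put
$$\mathcal A=D-\frac{D\Theta}{\Theta}\,y\,\partial_y,\qquad\mathcal B=\frac\gamma\Theta\,\partial_y.$$
Then $r^2\Delta=(\mathcal A-\mathcal B)^2+\Theta^{-2}\partial_y^2=L_2+L_1+L_0$, where
$$L_2=\frac{1+\gamma^2}{\Theta^2}\,\partial_y^2,\qquad L_1=-\mathcal A\mathcal B-\mathcal B\mathcal A,\qquad L_0=\mathcal A^2.$$
The operator $L_i$ maps $\mathcal S^m$ into $\mathcal S^{m-id}$. The operators $L_0$ and $L_2$ preserve parity in $y$, and $L_1$ reverses it.

Set $u_{-1}=0$ and
$$u_0=\frac{r^{2b}\Theta^2}{2(1+\gamma^2)}\Big(\frac14-y^2\Big),$$
so that $L_2u_0=-r^{2b}$. For $j\ge1$, define $u_j$ by two integrations in $y$:
$$L_2u_j=-L_1u_{j-1}-L_0u_{j-2},\qquad u_j|_{y=\pm1/2}=0.$$
By induction, $u_j\in\mathcal S^{2b+(j+2)d}$, and $u_j$ has parity $(-1)^j$ in $y$.

Fix $J\ge0$, and put $v=u_0+\dots+u_J$ and $m=2b+(J+1)d>0$. Then
$$-r^2\Delta v=r^{2b}-L_1u_J-L_0u_{J-1}-L_0u_J=r^{2b}+O(r^m).\tag{8}$$

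**Comparison with the true solution.** Let $u=G_\Omega\mu$ be the Green potential, normalized by $-\Delta u=\mu$. It exists because $\partial\Omega$ contains an arc and $\mu$ is finite.

On a smooth boundary arc, harmonic measure is the inward normal derivative of the Green function times arclength. Since $\mu$ has a smooth density near the two open sides, $u$ is smooth up to them, vanishes on them, and $d\nu=\partial_{\mathbf n}u\,ds$ there. In the conformal coordinates $(\log r,\theta)$ this gives
$$r\varrho_\pm(r)=\mp\frac{1+(D\theta_\pm)^2}{\Theta}\,\partial_yu\big|_{y=\pm1/2}.\tag{9}$$
Also $\nu(\{0\})=0$, since points are polar.

For real $k$, the function $w_k=r^k\Theta^2(\frac14-y^2)$ satisfies
$$-r^2\Delta w_k=r^k\big(2(1+\gamma^2)+O(r^d)\big).$$
Choose $\rho$ so that this is at least $r^k$ on $U=\Omega\cap B_\rho$, for both $k=2b$ and $k=m$.

We first check that $u$ is bounded on $U$. Extend $u$ by zero outside $\Omega$. The strong Markov property gives
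$$u(z)=G_U(\mu|_U)(z)+E_zu(X_{\tau_U}).$$
The second term is bounded. The first is at most $w_{2b}=O(r^{2b+2d})$, because $w_{2b}\ge0$ and $-\Delta w_{2b}\ge\mu$ on $U$.

On the arc $r=\rho$, the function $u-v$ is smooth and vanishes at both endpoints, so $|u-v|\le Cw_m$ there. By (8), after increasing $C$, the functions $\pm(u-v)-Cw_m$ are subharmonic in $U$. They are bounded, and nonpositive on $\partial U\setminus\{0\}$. The maximum principle with one exceptional boundary point gives $|u-v|\le Cw_m$ in $U$. Consequently,
$$\partial_y(u-v)\big|_{y=\pm1/2}=O(r^{m+2d}).$$
So replacing $u$ by $v$ in (9) causes an error $O(r^{m+d})$.

**Proof of (a).** With $v$ in place of $u$, the right side of (9) belongs to $\mathcal S^{2b+d}$. Its leading term, which comes from $u_0$, is $\frac a2r^{2b+d}$. Since $J$ is arbitrary, Taylor expansion in $r^p$ proves (a).

**Proof of (b).** Apply Green's formula to $v$ on $\Omega\cap\{\varepsilon<|z|<r\}$. As $v$ vanishes on the sides,
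$$\int_{\text{sides}}\partial_{\mathbf n}v\,ds=\iint(-\Delta v)\,d^2z+\Big[D\int_{\theta_-}^{\theta_+}v\,d\theta\Big]_\varepsilon^r.$$
The term at $\varepsilon$ is $O(\varepsilon^{2b+3d})$, which tends to $0$. Take $J=3$, so that $m+d=2b+5d$. By (8) and the error bound for (9),
$$N(r)=M(r)+D\Big[\Theta\int_{-1/2}^{1/2}v\,dy\Big]+O(r^{2b+5d}).$$
Inside the bracket, $u_0$ contributes $r^{2b}\Theta^3/(12(1+\gamma^2))$. The odd functions $u_1$ and $u_3$ contribute nothing, and $u_2$ contributes an element of $\mathcal S^{2b+5d}$. This proves (b). ∎

## 5. Proof of Theorem 4

**Exact localization.** Let $S_0$ be the first time at which $|X_t|\ge\rho$. For $k\ge1$, let $T_k$ be the first time after $S_{k-1}$ at which $|X_t|=\rho/2$, and let $S_k$ be the next time at which $|X_t|=\rho$. Define
$$\tilde\mu=\mu|_{B_\rho}+\sum_{k\ge1}P_\mu(T_k<\tau,\ X_{T_k}\in\cdot\,).$$

The set $\partial\Omega\cap B_{\rho/4}$ contains an arc. From $\partial B_{\rho/2}$, the probability of hitting this arc before $\partial B_\rho$ is bounded below. So the masses in the sum decrease geometrically, and $\tilde\mu$ is finite. It equals $\mu$ on $B_{\rho/2}$.

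If $|X_\tau|<\rho/2$, then either $\tau<S_0$, or $T_k<\tau<S_k$ for exactly one $k$. The strong Markov property therefore gives, for $r<\rho/2$,
$$N(r)=\sum_{j=0}^mN_j(r),\qquad N_j(r)=\int_{U_j}\omega(z,\partial U_j\cap B_r,U_j)\,d\tilde\mu(z).$$

If $0\notin\partial U_0$, then $N_0$ vanishes near $0$. Otherwise $U_0$ is narrow by (3), and summing over dyadic annuli gives $\tilde\mu(U_0\cap B_r)=o(r^{2b})$. Proposition 6 with $H=r^{2b}$ then gives $N_0(r)=o(r^{2b})$.

**One corner.** Fix $j\ge1$, and for now write $U=U_j$ and $\alpha=\alpha_j$. Let $f$ map the upper half-plane $\mathbb H$ conformally onto $U$, with $f(0)=0$. At a Dini-smooth corner of opening $\pi\alpha\in(0,2\pi]$, the quotient $f(w)/w^\alpha$ has a finite nonzero limit as $w\to0$ in $\overline{\mathbb H}$ [11, Theorem 3.9]. After rotating $U$ and rescaling $w$, the inverse map $g$ satisfies
$$g(z)=(1+o(1))z^{1/\alpha}\quad\text{in }\overline U,\qquad|g(z)|\ge c|z|^{1/\alpha}\quad\text{on }U.$$

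The harmonic measure of $(-1,1)$ in $\mathbb H$ is $h(w)=\frac1\pi\arg\frac{w-1}{w+1}$. It satisfies
$$h(w)\le\min(1,C/|w|),\qquad h(w)=\frac2\pi\operatorname{Im}\frac{-1}w+O(|w|^{-3}).\tag{10}$$
Put $I(r)=\int_Uh(r^{-1/\alpha}g)\,d\tilde\mu$. For each $\varepsilon>0$ and small $r$, conformal invariance gives
$$I((1-\varepsilon)r)\le N_j(r)\le I((1+\varepsilon)r).$$
So it suffices to find the asymptotics of $I$. By (10), the mass outside any fixed disc about $0$ contributes $O(r^{1/\alpha})$.

*Case $2b<1/\alpha$.* Substitute $z=r\zeta$. The function $\min(1,|\zeta|^{-1/\alpha})|\zeta|^{2b-2}$ is integrable, so dominated convergence gives
$$\frac{I(r)}{r^{2b}}\to\int_{0<\arg\zeta<\pi\alpha}h(\zeta^{1/\alpha})|\zeta|^{2b-2}d^2\zeta=\alpha^2\int_0^\pi F(\phi)\,d\phi,$$
where $s=2\alpha b\in(0,1)$ and $F(\phi)=\int_0^\infty h(te^{i\phi})t^{s-1}dt$.

The function $|w|^{-s}F(\arg w)=\int_0^\infty h(tw)t^{s-1}dt$ is harmonic in $\mathbb H$, so $F''+s^2F=0$. Its boundary values are $F(0)=F(\pi)=1/s$. Hence
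$$F(\phi)=\frac{\cos(s(\phi-\pi/2))}{s\cos(\pi s/2)},\qquad\alpha^2\int_0^\pi F=\frac{2\alpha^2\tan(\pi s/2)}{s^2}=\frac{\tan(\pi\alpha b)}{2b^2}.$$

*Case $2b=1/\alpha$.* The region $|z|<r$ contributes $O(r^{2b})$. So does the error term in (10), integrated over $|z|\ge r$. Moreover,
$$\operatorname{Im}\frac{-1}{g(te^{i\theta})}=t^{-1/\alpha}\big(\sin(\theta/\alpha)+o(1)\big).$$
Therefore
$$I(r)\sim\frac2\pi r^{2b}\log\frac1r\int_0^{\pi\alpha}\sin\frac\theta\alpha\,d\theta=\frac2{\pi b}\,r^{2b}\log\frac1r.$$

*Case $2b>1/\alpha$.* Now $1/|g|$ is $\tilde\mu$-integrable. By (10) and dominated convergence,
$$r^{-1/\alpha}I(r)\to\frac2\pi\int_U\operatorname{Im}\frac{-1}g\,d\tilde\mu\in(0,\infty).$$

Summing over $j$ and keeping the dominant terms proves the theorem. The constant $C_{\Omega,\mu}$ is the sum of the last limits over the corners of maximal opening. ∎

## References

1. C. Charlier and J. Lenells, *Balayage of measures: behavior near a cusp*, Potential Anal.; arXiv:2408.05487.
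2. C. Charlier and J. Lenells, *Balayage of measures: behavior near a corner*, Rev. Mat. Iberoam. **42** (2026), 831–854; arXiv:2403.02964.
3. C. Charlier, *Hole probabilities and balayage of measures for planar Coulomb gases*, arXiv:2311.15285.
4. T. Kaiser, *Asymptotic behaviour of the mapping function at an analytic cusp with small perturbation of angles*, Comput. Methods Funct. Theory **10** (2010), 35–47.
5. M. van den Berg and T. Carroll, *Hardy inequality and $L^p$ estimates for the torsion function*, Bull. Lond. Math. Soc. **41** (2009), 980–986.
6. E. Makai, *A lower estimation of the principal frequencies of simply connected membranes*, Acta Math. Acad. Sci. Hungar. **16** (1965), 319–323.
7. A. Baernstein II and B. A. Taylor, *Spherical rearrangements, subharmonic functions, and ∗-functions in $n$-space*, Duke Math. J. **43** (1976), 245–268.
8. A. Burchard and M. Schmuckenschläger, *Comparison theorems for exit times*, Geom. Funct. Anal. **11** (2001), 651–692.
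9. R. Friedberg and J. M. Luttinger, *Rearrangement inequality for periodic functions*, Arch. Rational Mech. Anal. **61** (1976), 35–44.
10. V. Maz'ya, S. Nazarov and B. Plamenevskij, *Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains*, Birkhäuser, 2000.
11. Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
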